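# The Allen–Cahn equation with boundary contact energy: expansions to all orders for every contact angle and every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abels and Moser proved that the Allen–Cahn equation with a nonlinear Robin boundary condition has a valid expansion to all orders around a smooth mean curvature flow with constant contact angle. Their theorem is planar and requires an angle close to 90°. We prove it in every dimension and for every angle in $(0,\pi)$, under a nondegenerate partial wetting condition that allows boundary layers along the wall. The expansion is stable under perturbations that are small in $L^\infty$ independently of $\varepsilon$, and we obtain the optimal $L^1$ rate $\varepsilon$. For monotone wall energies of Abels–Moser type we determine, up to its endpoints, the range of angles in which convergence to the prescribed angle holds.

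## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded smooth domain with outer normal $\nu$. We study
$$
\mathcal E(u):=\varepsilon^2(\partial_t-\Delta)u+f'(u)=0\ \text{ in }\Omega,\qquad
\mathcal B(u):=\varepsilon\partial_\nu u+\sigma'(u)=0\ \text{ on }\partial\Omega. \tag{1.1}
$$
Here $f,\sigma\in C^\infty(\mathbb R)$, $f(\pm1)=f'(\pm1)=0<f''(\pm1)$, and $f>0$ on $(-1,1)$. Let $\theta$ solve $\theta'=\sqrt{2f(\theta)}$, $\theta(0)=0$, and put
$$
\psi(s)=\int_0^s\sqrt{2f},\qquad c_0=\psi(1)-\psi(-1)=\int_{\mathbb R}\theta'^2 .
$$

### 1.1 Previous results

Owen and Sternberg [OS] formally derived mean curvature flow with constant contact angle as the limit of (1.1). The best quantitative results known to me are the following.

* **Abels and Moser [AM]** take $N=2$ and $\sigma=\cos\alpha\,\hat\sigma$, where $\operatorname{supp}\hat\sigma'\subset(-1,1)$ and $\hat\sigma(-1)-\hat\sigma(1)=c_0$. For $\alpha$ close to $\pi/2$ they construct approximate solutions of any order. Initial $L^2$ errors $O(\varepsilon^M)$ persist if $M\ge4$. For $M=3$ the constant or the time must be small.
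* **Hensel and Moser [HM]** treat all angles for $N=2$ by a relative entropy method. They prove the $L^1$ rate $\varepsilon^{1/2}$ for a class of wall energies, and the rate $\varepsilon$ when $\sigma$ is an affine function of $\psi$ on $[-1,1]$. They do not obtain an expansion. Wang [Wa] extended this approach to vector-valued problems.
* **For $\sigma=0$**, expansions to all orders are proved in [AM19] for $N=2$ and by Moser [Mo] for all $N$. The initial $L^2$ error must be at most of order $\varepsilon^{\max\{2,N/2\}+1/2}$.

Conditional results on weak limits are in [HL, MTTW].

### 1.2 Hypotheses

Following Cahn [Ca] and Modica [Md], put
$$G_\pm(s)=\sigma(s)+|\psi(s)-\psi(\pm1)|.$$
This is the energy of a wall on which $u=s$, next to the phase $\pm1$. We assume:

**(W)** There are $s_-<s_+$ such that $f>0$ on $I\setminus\{\pm1\}$, where $I$ is the smallest interval containing $\pm1$ and $s_\pm$, and
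$$
G_\pm(s)>G_\pm(s_\pm)\quad\text{for }s\in[s_-,s_+]\setminus\{s_\pm\},\qquad G_\pm'(s_\pm)=0<G_\pm''(s_\pm).
$$

The difference $G_+-G_-$ is constant on each side of $(-1,1)$, so (W) forces $s_+>-1$ and $s_-<1$. Put $E_\pm=G_\pm(s_\pm)$. Since $|G_+-G_-|\le c_0$, (W) also gives $|E_+-E_-|<c_0$. Define $\alpha\in(0,\pi)$ and $\kappa$ by
$$
\cos\alpha=-\kappa=(E_--E_+)/c_0. \tag{1.2}
$$
The *wall layers* $w_\pm:[0,\infty)\to I$ are defined by
$$
w_\pm'=-g_\pm(w_\pm),\quad w_\pm(0)=s_\pm,\qquad g_\pm(s)=\operatorname{sign}(s\mp1)\sqrt{2f(s)}.
$$
They satisfy $w_\pm''=f'(w_\pm)$, $w_\pm'(0)=\sigma'(s_\pm)$ and $w_-<w_+$, and they converge exponentially to $\pm1$. If $s_\pm=\pm1$, then $w_\pm\equiv\pm1$ and (1.2) is the angle of [AM].

**Examples.**

1. If $|\sigma'|\le k\sqrt{2f}$ on $[-1,1]$ with $k<1$, then $G_\pm-G_\pm(\pm1)\ge(1-k)|\psi-\psi(\pm1)|$ there, so (W) holds with $s_\pm=\pm1$. This covers [AM].
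2. The same inequality holds if $\sigma'(\pm1)=0$, $0\le k<1$, and $\sigma-\sigma(-1)\ge k(\psi-\psi(-1))$ on $[-1,1]$ with equality at $1$. This covers the energies of [HM] that are smooth on $[-1,1]$, since solutions starting in $[-1,1]$ stay there.
3. Let $f=\frac12(1-s^2)^2$ and $\sigma=-\gamma s$ with $|\gamma|<1$. Then $s_\pm=\pm\sqrt{1\pm\gamma}$, and (W) holds whenever $\cos\alpha=\frac12[(1+\gamma)^{3/2}-(1-\gamma)^{3/2}]$ lies in $(-1,1)$. Every angle occurs. For $\gamma\neq0$ this linear wall energy is outside the scope of [AM] and [HM].

Let $Q=\overline\Omega\times[0,T]$. Let $\Gamma=(\Gamma_t)_{t\in[0,T]}$ be a smooth family of compact embedded hypersurfaces in $\overline\Omega$. We assume that $\Gamma_t$ meets $\partial\Omega$ transversally in $\partial\Gamma_t$ and separates $\overline\Omega$ into relatively open sets $\Omega^\pm_t$.

Fix $d\in C^\infty(Q)$ with $\pm d>0$ on $\Omega_t^\pm$ that equals, near $\Gamma$, the signed distance to a smooth extension of $\Gamma_t$. Fix $z\in C^\infty(\overline\Omega)$ that is positive in $\Omega$ and equals $\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$. We call $\Gamma$ a *smooth flow with angle $\alpha$* if
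$$
\partial_td=\Delta d\ \text{ on }\Gamma,\qquad \nabla d\cdot\nu=\cos\alpha\ \text{ on }\partial\Gamma .
$$
We write $\nabla_\tau v=|\nabla d|^2\nabla v-(\nabla d\cdot\nabla v)\nabla d$.

### 1.3 Results

In the half-plane $H=\{y\in\mathbb R^2:y_2>0\}$ we use the coordinates
$$\rho=n\cdot y,\qquad \zeta=y_2,\qquad\text{where } n=(\sin\alpha,\kappa).$$
Let $\mathcal A$ be the class of smooth functions $A(\rho,\zeta)$ on $\overline H$ such that:

* $A$ and all its derivatives are bounded;
* $A_\rho$ and each of its derivatives is $O(e^{-c|\rho|})$;
* $A_\zeta$ and each of its derivatives is $O(e^{-c\zeta})$.

The rate $c>0$ may depend on the derivative. We allow smooth dependence on parameters in a compact set, with the same bounds for parameter derivatives. The limits $A^\pm=\lim_{\rho\to\pm\infty}A$ and $A^\infty=\lim_{\zeta\to\infty}A$ are attained exponentially. If all three vanish, we call $A$ *localized*; it then decays exponentially in $|y|$ with all derivatives.

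**Theorem 1 (contact profile).** *Under (W) there is $U\in\mathcal A$ with $U_\rho>0$, $U^\pm=w_\pm$, $U^\infty=\theta$, and*
$$
-\Delta_yU+f'(U)=0\ \text{ in }H,\qquad-\partial_{y_2}U+\sigma'(U)=0\ \text{ on }\partial H. \tag{1.3}
$$

**Theorem 2 (main theorem).** *Assume (W), let $\Gamma$ be a smooth flow with angle (1.2), and let $M\in\mathbb N$. There are $\varepsilon_0,\delta_0,C>0$, a function $h_0\in C^\infty(Q)$, and smooth functions*
$$u^A_\varepsilon=U(d/\varepsilon+h_0,\,z/\varepsilon)+O(\varepsilon),$$
*given by the finite expansion of Proposition 8, with the following properties for $\varepsilon\le\varepsilon_0$. Let $u$ solve (1.1) with initial value $u_0\in C(\overline\Omega)$, and put $v=u-u^A_\varepsilon$, $v_0=v(0)$. In each of (a)–(c), $u$ exists on $[0,T]$.*

**(a)** *If $\|v_0\|_{L^\infty}\le\delta_0$, then*
$$\|v\|_{L^\infty(Q)}\le C(\|v_0\|_{L^\infty}+\varepsilon^M), \tag{1.4}$$
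$$
\sup_{t}\|v(t)\|_{L^2}+\|(\varepsilon+|d|)\nabla v\|_{L^2(Q)}+\sqrt\varepsilon\,\|\nabla_\tau v\|_{L^2(Q)}\le C(\|v_0\|_{L^2}+\varepsilon^M). \tag{1.5}
$$

**(b)** *For every $\Lambda>0$ there is $\delta_\Lambda>0$ such that (1.5) also holds if $\|u_0\|_{L^\infty}\le\Lambda$ and $\|v_0\|_{L^2}\le\delta_\Lambda\varepsilon^{N/2}$.*

**(c)** *Suppose $w_-(z/\varepsilon)\le u_0\le w_+(z/\varepsilon)$, and $|u_0-w_\pm(z/\varepsilon)|\le\Lambda e^{-|d|/(\Lambda\varepsilon)}$ on $\Omega_0^\pm$. Then for all $t\in[0,T]$,*
$$
|u-w_\pm(z/\varepsilon)|\le C\big(e^{-|d|/(C\varepsilon)}+\varepsilon\big)\ \text{ on }\Omega_t^\pm,\qquad \|u(t)-\operatorname{sign}d(t)\|_{L^1}\le C\varepsilon .
$$

**(d)** *For all $t\in[0,T]$ and $\chi\in H^1(\Omega)$,*
$$
\int_\Omega|\nabla\chi|^2+\varepsilon^{-2}f''(u^A_\varepsilon)\chi^2+\int_{\partial\Omega}\varepsilon^{-1}\sigma''(u^A_\varepsilon)\chi^2\ge-C\int_\Omega\chi^2 .
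$$

*In (b) and (c), $C$ and $\varepsilon_0$ also depend on $\Lambda$.*

The tangential gradient used in [AM] is bounded by $C(|\nabla_\tau v|+|d||\nabla v|)$, so (b) contains the estimates of their main theorem. It removes the restrictions on the angle, the dimension and the support of $\sigma'$. For $N=2$ it enlarges the admissible initial error from order $\varepsilon^3$ to order $\varepsilon$.

When $s_\pm=\pm1$, part (c) applies to $u_0=\theta(d/\varepsilon)$. For smooth energies and flows it improves the rate $\varepsilon^{1/2}$ of [HM] to $\varepsilon$. This rate is optimal because $|\nabla u|\le C/\varepsilon$ for $t\ge\varepsilon^2$. (The results of [HM] need less regularity than ours.)

Some condition like (W) is necessary. Let $\hat\sigma$ be as in [AM] and nonincreasing, and define $\alpha_\pm$ by
$$
\frac1{\cos\alpha_-}=\max_{-1<s\le1}\frac{\hat\sigma(-1)-\hat\sigma(s)}{\psi(s)-\psi(-1)},\qquad
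\frac{-1}{\cos\alpha_+}=\max_{-1\le s<1}\frac{\hat\sigma(s)-\hat\sigma(1)}{\psi(1)-\psi(s)} .
$$
Both maxima exceed $1$ because $\hat\sigma$ is constant near $\pm1$. Thus $0<\alpha_-<\pi/2<\alpha_+<\pi$.

**Theorem 3 (the range of angles).** *Let $\sigma=\cos\alpha\,\hat\sigma$ with $\alpha\in(0,\pi)$.*

1. *If $\alpha_-<\alpha<\alpha_+$, then (W) holds with $s_\pm=\pm1$, and Theorem 2 applies with angle $\alpha$.*
2. *If $\alpha\notin[\alpha_-,\alpha_+]$, there are a smooth convex $\Omega\subset\mathbb R^2$ and a smooth flow with angle $\alpha$ with the following property. Whenever $\|u_{0,\varepsilon}\|_{L^\infty}\le1+o(1)$ and $u_{0,\varepsilon}\to\pm1$ uniformly on compact subsets of $\Omega_0^\pm$, the solutions satisfy $u_\varepsilon(T)\to-\operatorname{sign}d(T)$ on a nonempty open set.*

### 1.4 Tools

We use standard elliptic and parabolic theory. This includes the comparison principle for (1.1) and the fact that classical solutions continue as long as they stay bounded. Put $L_\infty=-\partial_\rho^2+f''(\theta)$. We quote three results.

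* **(F1)** A bounded solution of $\Delta u=f'(u)$ in $\mathbb R^2$ with $\partial_1u>0$ is one-dimensional [GG].
* **(F2)** $L_\infty\ge0$ on $L^2(\mathbb R)$, and $0$ is a simple isolated eigenvalue with eigenfunction $\theta'$ [AM19, Lemma 2.5].
* **(F3)** If $R(\rho)\in\mathcal A$ and $\int R\theta'=0$, then $L_\infty V=R$, $V(0)=0$ has a unique bounded solution. It lies in $\mathcal A$, and $V^\pm=R^\pm/f''(\pm1)$ [AM, Theorem 4.2].

We also use two elementary facts.

* **(F4)** If $D\ge0$ grows subexponentially and $D''\ge cD-Ce^{-c\xi}$ for large $\xi$, then $D$ decays exponentially. To see this, compare with $C'e^{-c'\xi}+\eta e^{c'\xi}$ and let $\eta\to0$.
* For $w>0$, integration by parts gives
$$
\int|\nabla(w\beta)|^2+a(w\beta)^2+\int_\partial b(w\beta)^2=\int w^2|\nabla\beta|^2+\int\beta^2w(-\Delta w+aw)+\int_\partial\beta^2w(\partial_\nu w+bw). \tag{1.6}
$$

## 2. The wall layers

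Put $L_\pm=-\partial_\zeta^2+f''(w_\pm)$ and $B_\pm V=-V'(0)+\sigma''(s_\pm)V(0)$.

**Lemma 4.** *For $R(\zeta)\in\mathcal A$ and $g\in\mathbb R$, the problem $L_\pm V=R$, $B_\pm V=g$ has a unique bounded solution. It lies in $\mathcal A$, and $V^\infty=R^\infty/f''(\pm1)$. The solution $m_\pm$ for $R=g=1$ satisfies $\inf m_\pm>0$.*

*Proof.* The function $k=g_\pm'(w_\pm)$ converges exponentially to $\sqrt{f''(\pm1)}$, and $f''(w_\pm)=k^2-k'$. With $Z=V'+kV$, the problem becomes
$$-Z'+kZ=R,\qquad G_\pm''(s_\pm)V(0)=g+Z(0).$$
The only bounded solution of the first equation is $Z(\zeta)=\int_\zeta^\infty\exp(-\int_\zeta^sk)R(s)\,ds$. The second equation determines $V(0)$, and then $V'+kV=Z$ determines $V$. These formulas preserve positivity, exponential convergence and smooth dependence on parameters. ∎

**Lemma 5.** *There are $\delta,c,C>0$ with the following property. Let $y^0\in\overline H$ and $O=H\cap\{|y-y^0|<\ell\}$. Suppose*
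$$-\Delta V+aV=R\ \text{ in }O,\qquad-\partial_2V+bV=g\ \text{ on }\partial O\cap\partial H,$$
*where $|a-f''(w_\pm(y_2))|\le\delta$ and $|b-\sigma''(s_\pm)|\le\delta$ for one choice of sign. Then*
$$|V(y^0)|\le C\big(e^{-c\ell}\sup_O|V|+\sup|R|+\sup|g|\big).$$

*Proof.* For small $\delta$ and $c$, both $m_\pm(y_2)$ and $m_\pm(y_2)\exp(c\sqrt{1+|y-y^0|^2})$ are positive supersolutions, with interior and boundary right-hand sides at least $1/2$. Hence the maximum principle holds in $O$. Compare $\pm V$ with a linear combination of these two functions. ∎

## 3. Proof of Theorem 1

Call $u$ *admissible* if $w_-(y_2)\le u\le w_+(y_2)$. Call it *minimizing* if it also minimizes $\int_H(\frac12|\nabla u|^2+f(u))+\int_{\partial H}\sigma(u)$ among admissible functions that agree with it outside a bounded set.

**Step 1: a monotone minimizing solution.** For $0<\ell\le\infty$ put
$$e_\ell(V)=\sigma(V(0))+\int_0^\ell\big(\tfrac12V'^2+f(V)\big).$$
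We have $e_\infty(w_\pm)=E_\pm$ and $\frac12V'^2+f(V)\ge|\psi(V)'|$. Extending $V$ by $w_\pm$ beyond $\ell$, we get
$$
e_\ell(V)-e_\ell(w_\pm)\ge G_\pm(V(0))-E_\pm\ge0\quad\text{if $V$ is admissible and }V(\ell)=w_\pm(\ell). \tag{3.1}
$$

Fix a smooth nondecreasing $\chi_+$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$, and put $\chi_-=1-\chi_+$. On $\mathbb R\times(0,\ell)$, with $\ell<\infty$, we minimize
$$
J(u)=\int_{\mathbb R}\Big[\frac12\int_0^\ell(\partial_1u)^2dy_2+e_\ell(u(y_1,\cdot))-e_\ell(w_{\operatorname{sign}y_1})\Big]dy_1
$$
among admissible $u$ that agree with $u_*=\sum_\pm\chi_\pm(y_1)w_\pm(y_2)$ on $\{y_2=\ell\}$. We have $J(u_*)<\infty$, and by (3.1) the bracket is nonnegative for $|y_1|>1$. So the direct method gives a minimizer $u$.

Every minimizer solves (1.3) in the strip. Indeed, continue $f$ and $\sigma$ affinely, as $C^1$ functions, outside $[w_-(y_2),w_+(y_2)]$ and $[s_-,s_+]$ respectively. Since $w_\pm$ solve (1.3), truncation at $w_\pm$ does not increase the modified energy. The constraint can therefore be dropped for compactly supported variations.

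For $a>0$, the translate $u_a=u(\cdot+a,\cdot)$ is a minimizer for its own, larger, top datum, because translation changes $J$ by a constant. Moreover
$$J(\min(u,u_a))+J(\max(u,u_a))=J(u)+J(u_a).$$
Hence $\min(u,u_a)$ is a minimizer, and so a solution. It lies below $u_a$ and has a different trace on top. The strong maximum principle gives $u<u_a$ in the strip.

By (3.1), (W) and monotonicity, $u(y_1,0)\to s_\pm$ as $y_1\to\pm\infty$. Translate $u$ so that $u(0)=\frac12(s_-+s_+)$, and let $\ell\to\infty$. By elliptic estimates, a subsequence converges locally smoothly to a solution $U$ of (1.3) with $\partial_1U\ge0$ and $s_-<U(0)<s_+$. It is minimizing: a perturbation of $U$ can be added to the approximating functions and then truncated at $w_\pm$. The same argument applies to the limits taken below.

**Step 2: limits along the wall.** Let $V(y_2)$ be the limit of $U$ as $y_1\to+\infty$ or as $y_1\to-\infty$. Comparison on long rectangles shows that $V$ is minimizing for the one-dimensional energy. Replace $V$ by $w_+$ on $[0,\ell]$ and interpolate on $[\ell,\ell+1]$. This shows $e_\infty(V)<\infty$, so $V(\infty)=\pm1$.

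The same comparison with the corresponding $w_\pm$ gives $e_\infty(V)\le E_\pm$. By (3.1), $V(0)=s_\pm$. Then $V$ and $w_\pm$ have the same Cauchy data, so $V=w_\pm$.

Since $s_-<U(0)<s_+$, we conclude that $U\to w_\pm$ as $y_1\to\pm\infty$, locally uniformly in $y_2$. The strong maximum principle and Hopf's lemma give $\partial_1U>0$ on $\overline H$.

**Step 3: the direction at infinity.** Consider a limit of translates $U(y^j+\cdot)$ with $y_2^j\to\infty$. Its $y_1$-derivative is either positive or identically zero, so by (F1) it is one-dimensional. It is minimizing among functions with values in $[-1,1]$, so its profile has finite energy, as in Step 2. It is therefore $\pm1$ or a translate of $\theta(e\cdot y)$, with $|e|=1$ and $e_1\ge0$.

For large $y_2$ the function $U(\cdot,y_2)$ has exactly one zero, and these zeros form a smooth curve. Let $\Sigma$ be the set of limit points of $\nabla U/|\nabla U|$ along this curve. It is nonempty and connected.

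We use a Hamiltonian identity as in Gui [G1]. Put $P(y_2)=\int_{\mathbb R}\partial_1U\,\partial_2U\,dy_1$. The boundary condition gives $P(0)=\sigma(s_+)-\sigma(s_-)$, and the equation gives
$$\partial_2(\partial_1U\,\partial_2U)=\partial_1\big(\tfrac12(\partial_2U)^2-\tfrac12(\partial_1U)^2+f(U)\big).$$
Hence
$$P(\ell)=e_\ell(w_+)-e_\ell(w_-)\longrightarrow E_+-E_-=\kappa c_0\qquad(\ell\to\infty). \tag{3.2}$$

Let $e\in\Sigma$ have $e_1>0$. Along a corresponding sequence of heights, the measures $\partial_1U\,dy_1$, centred at the zero, have total mass tending to $2$. Their local limit $e_1\theta'(e_1y_1)\,dy_1$ also has mass $2$, so they are tight. Thus $P\to e_2c_0$ along this sequence, and (3.2) gives $e=n$.

It follows that $\Sigma\subset\{n,(0,1),(0,-1)\}$, so $\Sigma$ is a single point $e$. Every nonconstant limit of translates then has direction $e$. Therefore $\nabla U-\sqrt{2|f(U)|}\,e\to0$ uniformly as $y_2\to\infty$. This again gives $P\to e_2c_0$, so $e=n$.

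**Step 4: exponential convergence.** By Step 3, the zero curve is a graph $\rho=b(\zeta)$ with $b'\to0$. By monotonicity, $U-\theta(\rho-b(\zeta))\to0$ uniformly as $\zeta\to\infty$. Extend $b$ to a Lipschitz function on $[0,\infty)$. Together with Step 2, this shows that $U-w_\pm\to0$ uniformly as $\rho-b(\zeta)\to\pm\infty$. Apply Lemma 5 to $U-w_\pm$ on balls of radius $c|\rho-b(\zeta)|$. We obtain
$$
|U-w_\pm|\le Ce^{-c|\rho-b(\zeta)|}\qquad\text{for }\pm(\rho-b(\zeta))\ge0. \tag{3.3}
$$
Elliptic estimates give the same bound for each derivative.

The next argument is of a type used for entire solutions; compare [G2]. We pass to the orthonormal coordinates $(\rho,\xi)$, where $\xi=(-\kappa,\sin\alpha)\cdot y$. Put $\vartheta=\frac14\sin\alpha$. On the cone $\{|\rho|\le2\vartheta\xi\}$ we have $\zeta\ge c|y|$. On $H\setminus\{|\rho|\le\vartheta\xi\}$ we have $|\rho|\ge c|y|$. Let $\Xi$ be a smooth function of $\rho/\xi$ that equals $1$ on the smaller cone and is supported in the larger one. For large $\xi$ and all $\rho\in\mathbb R$, put
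$$\tilde U=\Xi U+(1-\Xi)\operatorname{sign}\rho .$$
Since $b(\zeta)=o(\zeta)$, (3.3) shows that $R=-\Delta\tilde U+f'(\tilde U)$ and its derivatives are $O(e^{-c|y|})$.

Write the zero curve as $\rho=\tilde b(\xi)$. By Step 3 and (3.3), the functions
$$\tilde U-\theta(\cdot-\tilde b),\qquad\tilde U_\rho-\theta'(\cdot-\tilde b),\qquad\tilde U_\xi$$
tend to $0$ in $L^2(d\rho)\cap L^\infty$ as $\xi\to\infty$. Also
$$\frac d{d\xi}\int\tilde U_\rho\tilde U_\xi\,d\rho=-\int R\,\tilde U_\rho\,d\rho=O(e^{-c\xi}).$$
Hence $\int\tilde U_\rho\tilde U_\xi\,d\rho=O(e^{-c\xi})$. By (F2) and perturbation, for large $\xi$,
$$
\int q'^2+f''(\tilde U)q^2\ge c\int q^2-C\Big(\int q\,\tilde U_\rho\Big)^2\qquad\text{for all }q\in H^1(\mathbb R).
$$
Take $q=\tilde U_\xi$, which solves $q_{\xi\xi}=-q_{\rho\rho}+f''(\tilde U)q-R_\xi$. Then $D(\xi)=\int\tilde U_\xi^2\,d\rho$ satisfies $D''\ge cD-Ce^{-c\xi}$. By (F4), $D$ decays exponentially.

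Thus $\tilde U(\cdot,\xi)$ converges exponentially to some $\theta(\cdot-b_\infty)$, first in $L^2$ and then, by interpolation, with all derivatives. Translate $U$ in $y_1$ so that $b_\infty=0$. Now $b$ is bounded, and (3.3) controls the region outside the smaller cone. Hence $U-\theta(\rho)=O(e^{-c\zeta})$, and $U-w_\pm=O(e^{-c|\rho|})$ for $\pm\rho\ge0$, with all derivatives. ∎

## 4. The linearized problem

Put
$$L=-\Delta_y+f''(U),\qquad B=-\partial_{y_2}+\sigma''(U),\qquad\varphi=U_\rho=\partial_{y_1}U/\sin\alpha.$$
In the coordinates $(\rho,\zeta)$ we have $\Delta_y=\partial_\rho^2+2\kappa\partial_\rho\partial_\zeta+\partial_\zeta^2$ and $\partial_{y_2}=\kappa\partial_\rho+\partial_\zeta$.

The function $\varphi$ solves $L\varphi=0$, $B\varphi=0$. It has a positive lower bound on every strip $\{|\rho|\le C\}$. Harnack's inequality up to the boundary and Schauder estimates give
$$|\nabla\varphi|\le C\varphi . \tag{4.1}$$

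There are $m\in\mathcal A$ and a strip $S=\{|\rho|\le\rho_0\}$ such that
$$
\inf m>0,\qquad Lm\ge1-C\mathbf 1_S,\qquad Bm\ge1 . \tag{4.2}
$$
Indeed, $2\sum_\pm\chi_\pm(\rho)m_\pm(\zeta)$ has these properties, except that the last may fail on a compact interval. Add $\chi_0(\rho)\omega(\zeta)$, where $\chi_0\ge0$ and $\omega$ have compact support, $\omega(0)=0$ and $\omega'(0)=-1$. This adds $\chi_0$ to $Bm$. Choose $\chi_0$ large on that interval, and then $\sup|\omega|$ small.

**Lemma 6.** *Let $R$ be localized, let $g(\rho)$ decay exponentially with all derivatives, and suppose*
$$\int_HR\varphi+\int_{\partial H}g\varphi=0.$$
*Then $LV=R$, $BV=g$ has a unique localized solution.*

*Proof.* Let $\mathfrak q(V)=\int_H(|\nabla V|^2+f''(U)V^2)+\int_{\partial H}\sigma''(U)V^2$. For compactly supported functions, (1.6) with $w=\varphi$ and with $w=m$ gives
$$
\mathfrak q(\varphi\beta)=\int_H\varphi^2|\nabla\beta|^2=:\|\beta\|_*^2,\qquad
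\mathfrak q(V)\ge c\int_HV^2+c\int_{\partial H}V^2-C\int_SV^2 .
$$

*Uniqueness.* A localized solution of the homogeneous problem has $\mathfrak q(V)=0$. By cutoff and Fatou's lemma, $V/\varphi$ is constant. Since $\varphi$ is not localized, $V=0$.

*Existence.* Consider the Hilbert space of $\beta\in H^1_{\rm loc}(\overline H)$ with $\|\beta\|_*<\infty$ and mean zero on $S\cap\{\zeta<1\}$. Poincaré's inequality in the half-strip gives $\int_Se^{-2\mu|y|}\beta^2\le C_\mu\|\beta\|_*^2$ for every $\mu>0$.

Apply the two relations for $\mathfrak q$ to $e^{-\mu|y|}\varphi\beta$, first for bounded truncations of $\beta$. For small $\mu$ the term produced by differentiating the weight is absorbed, and we get
$$
\int_He^{-2\mu|y|}\varphi^2\beta^2+\int_{\partial H}e^{-2\mu|y|}\varphi^2\beta^2\le C_\mu\|\beta\|_*^2 . \tag{4.3}
$$
So $\beta\mapsto\int_HR\varphi\beta+\int_{\partial H}g\varphi\beta$ is a bounded functional, and by hypothesis it vanishes on constants. Let $\beta$ be its Riesz representative. Then $V=\varphi\beta$ solves the problem. By (4.3) and local estimates, $|V|\le C_\mu e^{\mu|y|}$ for every $\mu>0$.

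*Decay.* Lemma 5, on balls of radius $|\rho|/2$, shows that $V$ decays exponentially outside $\{|\rho|\le\vartheta\xi\}$. In the coordinates $(\rho,\xi)$ of Step 4 we therefore have
$$(-\partial_\xi^2+L_\infty)(\Xi V)=O(e^{-c|y|}).$$
Write $\Xi V=a(\xi)\theta'+V^\perp$ with $V^\perp\perp\theta'$ in $L^2(d\rho)$. By (F2) and (F4), $\|V^\perp(\cdot,\xi)\|_{L^2}$ decays exponentially. Also $a''=O(e^{-c\xi})$, so $a=a_0+a_1\xi+O(e^{-c\xi})$.

On $\{|\rho|<1\}$ this says that $\beta-a_0-a_1\xi\to0$ in $L^2(d\rho)$. Since $\|\beta\|_*<\infty$, we must have $a_1=0$. By elliptic estimates, $V-a_0\varphi$ is the required localized solution.

All these bounds are linear in exponentially weighted $C^k$ norms of the data. Applying them to difference quotients gives smooth dependence on parameters. ∎

**Lemma 7.** *Let $R(\rho,\zeta)$ and $g(\rho)$ belong to $\mathcal A$, with $\int R^\infty\theta'=0$. There are $V\in\mathcal A$ and a scalar $\gamma$, linear in $(R,g)$ and smooth in the parameters, such that*
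$$LV=R+2\gamma\varphi_\zeta,\qquad BV=g+\gamma\varphi,\qquad V^\infty(0)=0 .$$

*Proof.* Define $V^\infty$ from $R^\infty$ by (F3), and $V^\pm$ from $(R^\pm,g^\pm)$ by Lemma 4. They satisfy $V^\infty(\pm\infty)=V^\pm(\infty)$. Hence
$$\tilde V=V^\infty(\rho)+\sum_\pm\chi_\pm(\rho)\big(V^\pm(\zeta)-V^\pm(\infty)\big)$$
has the limits $V^\infty$ and $V^\pm$. It follows that $R-L\tilde V$ is localized and $g-B\tilde V$ decays exponentially. Moreover,
$$
\iint2\varphi_\zeta\varphi\,d\rho\,d\zeta+\int\varphi(\rho,0)^2d\rho=\int\theta'^2=c_0\ne0 .
$$
So exactly one $\gamma$ makes Lemma 6 applicable to the problem for $V-\tilde V$. ∎

## 5. The expansion

Fix $K=2M+N+2$. We expand a forced problem, because it will supply barriers.

**Proposition 8.** *There are*
$$h=\sum_{j=0}^{K-1}\varepsilon^jh_j(x,t;\lambda),\qquad V=U+\sum_{j=1}^K\varepsilon^jV_j(\rho,\zeta;x,t;\lambda),$$
*with $h_j\in C^\infty(Q)$ and $V_j\in\mathcal A$ polynomial in $\lambda$, such that $u^\lambda=V(d/\varepsilon+h,z/\varepsilon;x,t;\lambda)$ satisfies*
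$$
\mathcal E(u^\lambda)=\varepsilon^2\lambda+O(\varepsilon^{K+1}),\qquad\mathcal B(u^\lambda)=\varepsilon^2\lambda+O(\varepsilon^{K+1}), \tag{5.1}
$$
*uniformly for bounded $\lambda$. Moreover:*

* *$\nabla h\cdot\nabla d=0$ near $\Gamma$;*
* *$V_1$ is independent of $\lambda$, and $V_1^\infty=0$;*
* *$\bar h:=\partial_\lambda h_0$ is positive on $Q$ and independent of $\lambda$.*

We define $u^A_\varepsilon=u^0$.

*Proof.* **The formal problem.** A smooth function vanishing on $\Gamma$ is a smooth multiple of $d$. One vanishing on $\partial\Gamma$ is a smooth combination of $d$ and $z$. So on $Q$ we can write
$$(\partial_t-\Delta)d=k_0d,\qquad\nabla d\cdot\nabla z=\kappa+k_1d+k_2z .$$
Put $\mathcal Ph=(\partial_t-\Delta-k_0)h$ and $\mathcal Nh=\nabla z\cdot\nabla h-k_1h$.

We treat $\rho,\zeta,x,t$ as independent variables. The expressions $e=d-\varepsilon(\rho-h)$ and $\tilde e=z-\varepsilon\zeta$ vanish under the substitution
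$$\rho=d/\varepsilon+h,\qquad\zeta=z/\varepsilon. \tag{5.2}$$
Following Alikakos, Bates and Chen [ABC], we add multiples of them to the equations. The multipliers $a,b,\tilde b$ are power series in $\varepsilon$ with coefficients $a_j,b_j,\tilde b_j\in C^\infty(Q)$. Define
$$
\mathcal K=\kappa+\varepsilon(\mathcal Nh+k_1\rho+k_2\zeta+be+\tilde b\tilde e),\qquad\mathcal W=\mathcal Ph+k_0\rho+ae,
$$
$$
\begin{aligned}
F={}&-(1+\varepsilon^2|\nabla h|^2)V_{\rho\rho}-2\mathcal KV_{\rho\zeta}-V_{\zeta\zeta}+f'(V)\\
&-\varepsilon\big(\Delta z\,V_\zeta+2(\nabla d+\varepsilon\nabla h)\cdot\nabla V_\rho+2\nabla z\cdot\nabla V_\zeta\big)\\
&+\varepsilon^2\big(\mathcal WV_\rho+(\partial_t-\Delta)V-\lambda\big),\\[2pt]
F^\partial={}&\big(-V_\zeta-\mathcal KV_\rho-\varepsilon\nabla z\cdot\nabla V+\sigma'(V)-\varepsilon^2\lambda\big)\big|_{\zeta=0}.
\end{aligned}
$$
Here $\nabla$ and $\Delta$ act on $x$. Under (5.2), $\mathcal K$ becomes $\nabla(d+\varepsilon h)\cdot\nabla z$ and $\varepsilon\mathcal W$ becomes $(\partial_t-\Delta)(d+\varepsilon h)$. The chain rule gives $\mathcal B(u^\lambda)-\varepsilon^2\lambda=F^\partial$ and
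$$
\mathcal E(u^\lambda)-\varepsilon^2\lambda=F+(1-|\nabla d|^2-2\varepsilon\nabla d\cdot\nabla h)V_{\rho\rho}+(1-|\nabla z|^2)V_{\zeta\zeta}.
$$
The last two terms are $O(e^{-c/\varepsilon})$, because their coefficients vanish near $\Gamma$ and near $\partial\Omega$ respectively.

In $F$ and $F^\partial$, each factor $\rho$ or $\zeta$ multiplies a function that decays in that variable. Hence the Taylor coefficients in $\varepsilon$ lie in $\mathcal A$, and the Taylor remainders are uniform. It suffices to make the coefficients of $\varepsilon^0,\dots,\varepsilon^K$ vanish.

Order $0$ is (1.3). Order $j\ge1$ has the form
$$
LV_j=R_j+2\gamma_j\varphi_\zeta,\qquad BV_j=g_j+\gamma_j\varphi, \tag{5.3}
$$
$$
\gamma_j=\mathcal Nh_{j-1}+d\,b_{j-1}+z\,\tilde b_{j-1}. \tag{5.4}
$$
Here $R_j,g_j\in\mathcal A$ involve only $V_i$ with $i<j$, and $h_i,a_i,b_i,\tilde b_i$ with $i\le j-2$. In particular
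$$R_1=2(k_1\rho+k_2\zeta)\varphi_\zeta+\Delta z\,U_\zeta,\qquad g_1=k_1\rho\,\varphi|_{\zeta=0}$$
are independent of $\lambda$, and $R_1^\infty=0$.

**Induction.** Suppose that $R_j$ and $g_j$ are known and that $\int R_j^\infty\theta'=0$. Lemma 7 gives $V_j$ and a function $\gamma_j(x,t;\lambda)$ solving (5.3).

The unknowns with index $j-1$ enter $R_{j+1}^\infty$ only through $-(\mathcal Ph_{j-1}+d\,a_{j-1})\theta'$ and a multiple of $\theta''$. Since $\int\theta''\theta'=0$, the condition $\int R_{j+1}^\infty\theta'=0$ reads
$$\mathcal Ph_{j-1}+d\,a_{j-1}=q_j, \tag{5.5}$$
with a known smooth function $q_j$. We solve
$$\mathcal Ph_{j-1}=q_j\ \text{ on }\Gamma,\qquad\mathcal Nh_{j-1}=\gamma_j\ \text{ on }\partial\Gamma. \tag{5.6}$$
For functions that are constant along the normals of $\Gamma_t$, this is a linear uniformly parabolic problem on $\Gamma$. Its boundary condition is of Robin type, since the tangential part of $\nabla z$ is $\sin\alpha$ times the inner conormal.

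No initial value is prescribed in (5.6). Pull the problem back to $\Gamma_0$, extend it to $t\in[-1,T]$, cut off the data near $t=-1$, and start from zero. All compatibility conditions then hold, so the solution is smooth. Extend it to $Q$, constant along normals near $\Gamma$. The division property above now gives $a_{j-1},b_{j-1},\tilde b_{j-1}$ satisfying (5.4) and (5.5) on all of $Q$. We perform each linear step separately for each power of $\lambda$. This closes the induction.

Finally, $\gamma_1$ is independent of $\lambda$, and $c_0q_1=2\lambda-k_0\int\rho\theta'^2$. So $\mathcal P\bar h=2/c_0$ on $\Gamma$ and $\mathcal N\bar h=0$ on $\partial\Gamma$. With a nonnegative cutoff, the strong maximum principle and Hopf's lemma give $\bar h>0$ on $\Gamma$. We choose its extension positive. ∎

We record three consequences. Under (5.2),
$$
u^\lambda=U+O(\varepsilon e^{-c\zeta}+\varepsilon^2),\qquad
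\partial_\lambda u^\lambda=(\bar h+O(\varepsilon))\varphi+O(\varepsilon e^{-c(|\rho|+\zeta)}+\varepsilon^2). \tag{5.7}
$$
For $A(\rho,\zeta)\in\mathcal A$ evaluated at (5.2), the chain rule above gives
$$
\begin{aligned}
\varepsilon^2(\partial_t-\Delta)A&=-\Delta_yA-\varepsilon\Delta z\,A_\zeta+O(\varepsilon e^{-c(|\rho|+\zeta)}+\varepsilon^2),\\
\varepsilon\partial_\nu A&=-\partial_{y_2}A+O(\varepsilon e^{-c|\rho|}).
\end{aligned} \tag{5.8}
$$

## 6. Pointwise estimates

The following barriers adapt those of Fife and McLeod [FM] and Chen [Ch].

**Lemma 9.** *There are $\delta_1,c,C>0$ with the following property. For every $\bar\lambda$ and all sufficiently small $\varepsilon$, depending on $\bar\lambda$, if $\varepsilon^{K-2}\le\lambda_0\le\bar\lambda$, $0\le\delta\le\delta_1$ and $u_0\le u^{\lambda_0}(0)+\delta$, then*
$$u\le u^{\lambda(t)}+C\delta e^{-ct/\varepsilon^2},\qquad\text{where }\lambda_0\le\lambda(t)\le\lambda_0+C\delta,$$
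*as long as $u$ exists. The analogous lower bound holds with $-\lambda_0$ and $-\delta$.*

*Proof.* Put $c=1/(4\sup m)$ and $p(t)=\delta e^{-ct/\varepsilon^2}/\inf m$. By (4.2) we can choose $C_1$ with $C_1\bar h\varphi+Lm\ge1$. Define $\lambda(t)$ by $\varepsilon^2\lambda'=C_1p$ and $\lambda(0)=\lambda_0$.

Let $\bar u=u^{\lambda(t)}+pm$, where $m$ is evaluated at (5.2) with $\lambda=\lambda(t)$. By (5.1), (5.7) and (5.8),
$$
\begin{aligned}
\mathcal E(\bar u)&=\varepsilon^2\lambda+O(\varepsilon^{K+1})+p\big(C_1\bar h\varphi+Lm-cm+O(\varepsilon)+O(p)\big),\\
\mathcal B(\bar u)&=\varepsilon^2\lambda+O(\varepsilon^{K+1})+p\big(Bm+O(\varepsilon)+O(p)\big).
\end{aligned}
$$
The $O(p)$ terms come from the Taylor remainders of $f'$ and $\sigma'$ and from the $\lambda$-dependence of $m$. For small $\varepsilon$ their constants do not depend on $\bar\lambda$. So both expressions are nonnegative if $\delta_1$ and $\varepsilon$ are small. The comparison principle gives $u\le\bar u$. ∎

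**Proof of (1.4).** Take $\lambda_0=\varepsilon^{K-2}$ and $\delta=\|v_0\|_{L^\infty}+C\varepsilon^{K-2}$. Lemma 9 bounds $u$ from both sides, so $u$ exists on $[0,T]$. With (5.7) and (4.1) it gives
$$
|v|\le C\big(\|v_0\|_{L^\infty}+\varepsilon^{K-2}\big)\big(\varphi+\varepsilon e^{-c(|\rho|+\zeta)}+\varepsilon^2+e^{-ct/\varepsilon^2}\big), \tag{6.1}
$$
where $(\rho,\zeta)$ is given by (5.2) with $\lambda=0$. This implies (1.4). ∎

**Proof of (c).** Fix a small $\delta>0$. Since $\bar h>0$ and $U^\pm=w_\pm$, there is $\lambda_0=\lambda_0(\Lambda,\delta)$ such that
$$u^{-\lambda_0}(0)-\delta\le u_0\le u^{\lambda_0}(0)+\delta$$
for small $\varepsilon$. By Lemma 9, $u$ is bounded on $Q$. Moreover $|u-w_\pm(z/\varepsilon)|\le C\delta$ on $\{\pm d\ge\Lambda'\varepsilon\}$, for some $\Lambda'$ and with $C$ independent of $\delta$.

We have $\mathcal E(w_\pm(z/\varepsilon))=O(\varepsilon)$ and $\mathcal B(w_\pm(z/\varepsilon))=0$. So on this set $u-w_\pm(z/\varepsilon)$ solves a linear problem with right-hand side $O(\varepsilon)$. Its coefficients are within $C\delta$ of $f''(w_\pm)$ and $\sigma''(s_\pm)$. For small $\delta,\mu$ and large $C'$, the function
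$$C'm_\pm(z/\varepsilon)\big(e^{-\mu|d|/\varepsilon}+\varepsilon\big)$$
is a supersolution, and its negative is a subsolution. It dominates $|u-w_\pm(z/\varepsilon)|$ at $t=0$ and on $\{\pm d=\Lambda'\varepsilon\}$. This proves the pointwise bound, which is trivial for $|d|\le\Lambda'\varepsilon$. Integration gives the $L^1$ bound. ∎

## 7. The $L^2$ estimates

A spectral estimate combined with Gronwall's lemma leaves the cubic term $\varepsilon^{-2}v^3$, which is the source of the smallness conditions in [AM, Mo]. We avoid this term by using a nonlinear version of (1.6).

In this section $(\rho,\zeta)$ is given by (5.2) with $\lambda=0$, and $S$ also denotes the set $\{x:|\rho(x,t)|\le\rho_0\}$. For all $\mu,\iota>0$ and small $\varepsilon$,
$$
\varepsilon^{-1}\int_Se^{-\mu\zeta}\beta^2\le\iota\int_S|\nabla\beta|^2+C_{\mu,\iota}\int_S\beta^2 . \tag{7.1}
$$
To see this, use $d+\varepsilon h$, $z$ and a projection to $\partial\Gamma_t$ as coordinates near $\partial\Gamma_t$. In them $S\cap\{z<z_0\}$ is a product. On each $z$-segment use $\sup\beta^2\le\iota\int\beta'^2+C_\iota\int\beta^2$ and $\varepsilon^{-1}\int e^{-\mu z/\varepsilon}dz\le1/\mu$. For $z\ge z_0$ the weight is exponentially small.

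### 7.1 A foliation around the approximate solution

For $|r|\le r_1$ define
$$
p=C_*\big(\varepsilon e^{-\mu\sqrt{1+\rho^2+\zeta^2}}+\varepsilon^2\big)+e^{-\mu t/\varepsilon^2},
$$
$$
Y^r=u^A_\varepsilon+U(\rho+r,\zeta)-U(\rho,\zeta)+rp\,m(\rho,\zeta),\qquad\Phi=\partial_rY^r=\varphi(\rho+r,\zeta)+pm>0 .
$$
We choose $\mu$ and $r_1$ small, then $C_*$ large, and then $\varepsilon$ small, so that $p\le2$. Derivatives of $Y^r$ and $\Phi$ in $(x,t)$ are taken at fixed $r$. We claim
$$
\varepsilon^2(\partial_t-\Delta)\Phi+f''(Y^r)\Phi\ge-Cp\mathbf 1_S,\qquad\varepsilon\partial_\nu\Phi+\sigma''(Y^r)\Phi\ge0 . \tag{7.2}
$$

By (5.7) and (5.8), the term $\varphi(\rho+r,\zeta)$ contributes
$$O\big(\varepsilon e^{-c(|\rho|+\zeta)}+\varepsilon^2+r_1p\big)=p\,O(C_*^{-1}+r_1)$$
to each left-hand side. We also have $\varepsilon|\nabla p|+\varepsilon^2|\Delta p|+\varepsilon^2|\partial_tp|\le C\mu p$. So the term $pm$ contributes
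$$p\big(Lm+O(\mu+r_1+\varepsilon)\big)\qquad\text{and}\qquad p\big(Bm+O(\mu+r_1+\varepsilon)\big)$$
respectively. Thus (7.2) follows from (4.2).

By (4.1), $\Phi$ is comparable to $\varphi+p$, uniformly in $r$, and
$$|\Phi_r|+|\Phi_\rho|+|\Phi_\zeta|\le C\Phi .$$
We take $r_1$ so small that $|r\Phi_r|\le\Phi/2$.

Choose a smooth vector field $X$ on $Q$ with $\partial_td+X\cdot\nabla d=0$ near $\Gamma$ and $X\cdot\nabla z=0$ near $\partial\Omega$. It exists by a partition of unity, since $\nabla d$ and $\nabla z$ are independent near $\partial\Gamma$. Then
$$(\partial_t+X\cdot\nabla)\Phi\le C\Phi . \tag{7.3}$$
Indeed, $(\partial_t+X\cdot\nabla)\rho$ is bounded near $\Gamma$. Away from $\Gamma$, $\Phi_\rho$ is exponentially small while $\Phi\ge c\varepsilon^2$. The same argument applies to $\zeta$. The remaining explicit time derivative of $p$ is negative.

### 7.2 Proof of (1.5) in case (a)

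Put $\eta^2=\|v_0\|_{L^2}^2+\varepsilon^{K-1}$.

**The $L^2$ norm.** If $\delta_0$ is small, (6.1) gives $Y^{-r_1}<u<Y^{r_1}$. So $u=Y^{r(x,t)}(x,t)$ for a unique function $r$, which is as regular as $u$. Moreover $|v|$ is comparable to $\Phi|r|$. Equation (1.1) becomes
$$
\Phi(r_t-\Delta r)-2\nabla\Phi\cdot\nabla r-\Phi_r|\nabla r|^2=-\varepsilon^{-2}\mathcal E(Y^r),\qquad\Phi\,\partial_\nu r=-\varepsilon^{-1}\mathcal B(Y^r).
$$
Multiplying by $r\Phi$ and integrating by parts gives
$$
\int_\Omega r\Phi^2r_t+\int_\Omega(\Phi^2+r\Phi\Phi_r)|\nabla r|^2=-\varepsilon^{-2}\int_\Omega r\Phi\,\mathcal E(Y^r)-\varepsilon^{-1}\int_{\partial\Omega}r\Phi\,\mathcal B(Y^r).
$$
The left-hand sides of (7.2) are $\partial_r\mathcal E(Y^r)$ and $\partial_r\mathcal B(Y^r)$. With (5.1) this yields
$$r\mathcal E(Y^r)\ge-C\varepsilon^{K+1}-Cpr^2\mathbf 1_S,\qquad r\mathcal B(Y^r)\ge-C\varepsilon^{K+1}.$$
Since $\Phi\ge c$ on $S$, (7.1) now gives
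$$
\int_\Omega r\Phi^2r_t+\frac14\int_\Omega\Phi^2|\nabla r|^2\le C\big(1+\varepsilon^{-2}e^{-\mu t/\varepsilon^2}\big)\int_\Omega v^2+C\varepsilon^{K-1}. \tag{7.4}
$$

Put $\Psi(r;x,t)=\int_0^rs\,\Phi(s;x,t)^2ds$. At $r=r(x,t)$ it is comparable to $v^2$. As $X$ is tangent to $\partial\Omega$, we have $\int_\Omega\operatorname{div}\big(\Psi(r(x,t);x,t)X\big)=0$. With (7.3), it follows that
$$
\begin{aligned}
\frac d{dt}\int_\Omega\Psi&=\int_\Omega r\Phi^2(r_t+X\cdot\nabla r)+(\partial_t+X\cdot\nabla)\Psi+\Psi\operatorname{div}X\\
&\le\int_\Omega r\Phi^2r_t+\frac18\int_\Omega\Phi^2|\nabla r|^2+C\int_\Omega\Psi .
\end{aligned}
$$
The coefficient in (7.4) has a time integral bounded independently of $\varepsilon$. Gronwall's lemma gives
$$
\sup_t\|v(t)\|_{L^2}^2+\int_Q\Phi^2|\nabla r|^2\le C\eta^2 . \tag{7.5}
$$

**The gradients.** The difference $v$ satisfies
$$\varepsilon^2(\partial_t-\Delta)v+av=O(\varepsilon^{K+1}),\qquad\varepsilon\partial_\nu v+bv=O(\varepsilon^{K+1}).$$
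By (1.4), $|a-f''(U)|+|b-\sigma''(U)|\le C(\delta_0+\varepsilon)$. Apply (1.6) with $w=m$ and use (4.2) and (5.8). For $\chi\in H^1(\Omega)$ this gives
$$
\int_\Omega\varepsilon^2|\nabla\chi|^2+a\chi^2+\varepsilon\int_{\partial\Omega}b\chi^2\ge c\int_\Omega(\varepsilon^2|\nabla\chi|^2+\chi^2)-C\int_S\chi^2 .
$$
Let $0<\omega\le C/\varepsilon$ be a Lipschitz weight with $\varepsilon|\nabla\omega|+\varepsilon^2|\partial_t\omega|\le c_1\omega$, where $c_1$ is a small constant. Test the equation with $\omega^2v$ and take $\chi=\omega v$. The terms with derivatives of $\omega$ are absorbed, and we get
$$
\int_Q\omega^2(\varepsilon^2|\nabla v|^2+v^2)\le C\int_0^T\!\!\int_S\omega^2v^2+C\eta^2 . \tag{7.6}
$$

First take $\omega^2=C'+d^2/\varepsilon^2$ with $C'$ large. This weight is bounded on $S$, so (7.5) gives $\|(\varepsilon+|d|)\nabla v\|_{L^2(Q)}\le C\eta$.

Next, $|\Phi_\zeta|\le Ce^{-\mu\zeta}$, and (4.1) gives $\Phi\ge ce^{-C_2|\rho|}$. Hence
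$$|\Phi_\zeta|\le CW\Phi,\qquad W:=\min(1,e^{C_2|\rho|-\mu\zeta}).$$
Differentiate $v=\int_0^r\Phi\,ds$ and use $\nabla_\tau\rho=\nabla_\tau h=O(1)$. This gives
$$|\nabla_\tau v|\le C\big(\Phi|\nabla r|+|v|+\varepsilon^{-1}W|v|\big). \tag{7.7}$$
Take $\omega^2=\varepsilon^{-1}W^s$ in (7.6), with $s\in(0,1)$ small. On $S$ we have $\omega^2v^2\le C\varepsilon^{-1}e^{-s\mu\zeta}r^2$. By (7.1) and (7.5), the right-hand side of (7.6) is at most $C\eta^2$. Thus $\varepsilon^{-1}\int_QW^2v^2\le C\eta^2$. Now (7.7) gives $\sqrt\varepsilon\|\nabla_\tau v\|_{L^2(Q)}\le C\eta$, which proves (1.5). ∎

### 7.3 Proof of (b)

Consider $\Lambda+\frac12e^{-C_3z/\varepsilon}+C_4t/\varepsilon^2$. For $C_3$ and then $C_4$ large, depending on $\Lambda$, it is a supersolution up to time $t_0=\varepsilon^2/(2C_4)$, and its negative is a subsolution. Thus $|u|\le\Lambda+1$ on $[0,t_0]$.

On this interval $v$ solves a linear Robin problem. In the variables $(x/\varepsilon,t/\varepsilon^2)$ its coefficients are bounded and its right-hand sides are $O(\varepsilon^{K+1})$. The standard energy and local boundedness estimates give
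$$
\sup_{t\le t_0}\|v(t)\|_{L^2}^2+\int_0^{t_0}\|\nabla v\|_{L^2}^2\le C_\Lambda\eta^2,\qquad\|v(t_0)\|_{L^\infty}\le C_\Lambda\varepsilon^{-N/2}\eta .
$$
The last quantity is at most $\delta_0$ if $\delta_\Lambda$ and $\varepsilon$ are small. The proof of (a) then applies from time $t_0$, with $t-t_0$ in place of $t$ in the exponentials. ∎

### 7.4 Proof of (d)

Fix $t$, and put $p_0=p-e^{-\mu t/\varepsilon^2}$ and $w=e^{-d\Delta d/2}(\varphi+p_0m)$. Repeat the proof of (7.2) with $r=0$ and without the time derivative.

Omitting the time derivative produces the term $-\varepsilon\Delta d\,\varphi_\rho+O(\varepsilon^2)$. The prefactor cancels it up to $O(\varepsilon|d\varphi_\rho|)=O(\varepsilon^2)$. All other new terms are $O(\varepsilon e^{-c(|\rho|+\zeta)}+\varepsilon^2+\varepsilon p_0)$. After enlarging $C_*$ we obtain
$$-\varepsilon^2\Delta w+f''(u^A_\varepsilon)w\ge-Cp_0\mathbf 1_S,\qquad\varepsilon\partial_\nu w+\sigma''(u^A_\varepsilon)w\ge0 .$$
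Write $\chi=w\beta$. By (1.6) and (7.1), and since $w\ge c$ on $S$, the quadratic form in (d) is at least
$$\int_\Omega w^2|\nabla\beta|^2-C\varepsilon^{-2}\int_Sp_0\beta^2\ge-C\int_S\beta^2\ge-C\int_\Omega\chi^2 .$$
This completes the proof of Theorem 2. ∎

## 8. Proof of Theorem 3

Since $\sigma$ is constant near $\pm1$, we have $G_\pm'(\pm1)=0<G_\pm''(\pm1)$. By the definition of $\alpha_\pm$, the strict inequalities in (W) with $s_\pm=\pm1$ are equivalent to $\alpha_-<\alpha<\alpha_+$. This proves part 1.

For part 2, the substitution $u\mapsto-u$ lets us assume $\alpha<\alpha_-$.

**A comparison problem with a larger angle.** Work on a small compact neighbourhood of $[-1,1]$. There $G_+$ has the unique minimizer $1$. All minimizers of $G_-$ lie in $(-1,1)$, and
$$\sigma(1)<\min G_-<\sigma(-1).$$
Put $\tilde\sigma(s)=\sigma(s)-\gamma s$ with $\gamma>0$ small. Then $G_+-\gamma s$ has a unique nondegenerate minimizer $s_+>1$, and the minimizers of $G_--\gamma s$ lie in $(-1,1)$.

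Almost every $\gamma$ is a differentiability point of the concave function $\gamma\mapsto\min_s(G_-(s)-\gamma s)$. By Sard's theorem, almost every $\gamma$ is also a regular value of $G_-'$ on $(-1,1)$. For such $\gamma$ the minimizer $s_-$ is unique and nondegenerate. So $\tilde\sigma$ satisfies (W), with wall layers $\tilde w_-\ge-1$ and $\tilde w_+\ge1$. As $\gamma\to0$, its angle $\tilde\alpha$ satisfies
$$\cos\tilde\alpha\to(\min G_--\sigma(1))/c_0\in(0,\cos\alpha).$$
Fix such a $\gamma$ with $\alpha<\tilde\alpha<\pi/2$.

**The flows.** In the channel $\{|x_2|<1\}$, consider the translating curve
$$x_1=\mathrm{const}+kt-k^{-1}\log\cos(kx_2),\qquad0<k<\pi/2,$$
with the phase $+1$ on its left. It is a smooth flow with angle $\pi/2-k$. Let $\Gamma$ and $\tilde\Gamma$ be such flows with angles $\alpha$ and $\tilde\alpha$, with $\tilde\Gamma_0$ strictly to the right of $\Gamma_0$. Since $\Gamma$ is faster, $\Gamma_T$ lies strictly to the right of $\tilde\Gamma_T$ for some $T$. Let $\Omega$ be a smooth bounded convex domain that coincides with the channel on a sufficiently long stretch.

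**Comparison.** Constants slightly above $1$ are supersolutions, and constants slightly below $-1$ are subsolutions. So $u_\varepsilon$ exists for all time and $|u_\varepsilon|\le1+o(1)$. Since $\tilde\sigma'<\sigma'$, $u_\varepsilon$ is a subsolution of the problem with wall energy $\tilde\sigma$.

Let $\tilde u^\lambda$ be the expansion of Proposition 8 for $(\tilde\sigma,\tilde\Gamma)$. The position of $\tilde\Gamma_0$ and the bounds $\tilde w_\pm\ge\pm1$ give $u_{0,\varepsilon}\le\tilde u^1(0)+o(1)$. The supersolution from Lemma 9 then shows that $u_\varepsilon(T)\to-1$ at every point of $\Omega$ strictly to the right of $\tilde\Gamma_T$. This includes the region between $\tilde\Gamma_T$ and $\Gamma_T$, where $d(T)>0$. ∎
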